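\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\fl}{(-\Delta)^{s}}
\newcommand{\Lodd}{L^{2}_{\mathrm{odd}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title[Monotonicity and log-convexity of the layer energy]{Sharp monotonicity and log-convexity of the energy of fractional Allen--Cahn layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

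\begin{document}

\begin{abstract}
Let $\Es_W(s)$ be the least energy of a one-dimensional transition between the wells $\pm1$ of a potential $W$, with kinetic term of order $s>1/2$. For the quartic potential, Carballeira, Galant and G\'omez-Serrano proved with computer assistance that this energy decreases on $(1/2,1]$. We show that for every potential with $W''\le a$ the function $s\,a^{1/(2s)}\sin(\pi/(2s))\,\Es_W(s)$ is nonincreasing on the whole range $(1/2,\infty)$. Hence the energy decreases on $(1/2,1]$ if $a\le e^2$ and on $(1/2,\infty)$ if $a\le1$, and both thresholds are optimal. For the quartic potential we prove that the energy is analytic and strictly log-convex on $(1/2,1]$, with a convergent Laurent expansion at $s=1/2$. It keeps decreasing up to $s=3/2$, but it is strictly increasing for large $s$. No computer assistance is used. The proofs rest on Kato's formula for the resolvent of a fractional power and on the fact that the derivative of the layer is a mixture of Gaussians.
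\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Allen--Cahn equation $-\Delta u=u-u^3$ describes two phases separated by a thin transition region~\cite{AC}. It comes from the double-well potential
\[
Q(t):=\tfrac14(1-t^2)^2,
\]
and its rescaled energy converges to a multiple of the area of the interface~\cite{Modica}. If the Laplacian is replaced by one of its powers, the equation becomes
\begin{equation}\label{eq:fAC}
\fl u=u-u^3 .
\end{equation}
For $s>1/2$ the limit is still of perimeter type; see Savin--Valdinoci~\cite{SV} for $s<1$, Fonseca--Mantegazza~\cite{FM} and Brusca--Donati--Solci~\cite{BDS} for integer $s$, and Solci~\cite{Solci} for all real orders on the line. The constant in front of the perimeter is the least energy of a one-dimensional transition. We study how it depends on $s$.

Let $\Ad:=\sgn+L^2(\R)$. For $u\in\Ad$ and $\xi\ne0$ write $\widehat u(\xi)=2/(i\xi)+\widehat{(u-\sgn)}(\xi)$, where $\widehat f(\xi)=\int f e^{-i\xi x}dx$. Given a continuous $W\ge0$ with $W(\pm1)=0$, set
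\[
K_s[u]:=\frac1{4\pi}\int_\R|\xi|^{2s}|\widehat u|^2\,d\xi,\qquad
E_s[u]:=K_s[u]+\int_\R W(u)\,dx,\qquad
\Es_W(s):=\inf_{\Ad}E_s .
\]
We allow $s=\infty$, with $K_\infty[u]=0$ if $\widehat u$ vanishes outside $[-1,1]$ and $K_\infty[u]=+\infty$ otherwise. We abbreviate $\Es:=\Es_Q$. For $s\in(1/2,1]$ the infimum $\Es(s)$ is attained at the \emph{layer} $\Phi_s$, the odd increasing solution of~\eqref{eq:fAC} with limits $\pm1$.

The closest earlier work is that of Carballeira, Galant and G\'omez-Serrano~\cite{CGG}. They proved that $\Es$ is continuous and strictly decreasing on $(1/2,1]$, and that
\begin{equation}\label{eq:CGG}
\Es(s)=\frac{1}{\pi(s-1/2)}+O(1)\quad(s\to\tfrac12^+),\qquad
\Es(s)=\frac{2\sqrt2}3+\kappa_1(1-s)+O((1-s)^2)\quad(s\to1^-),
\end{equation}
with $\kappa_1\approx1.073$ given by an integral. They also identify the next term at $s=1$. On $[0.53,0.98]$ their proof of monotonicity relies on interval arithmetic at approximate layers, so it is tied to the potential $Q$. For general potentials, and with other normalizations of $K_s$, continuity in $s$ and the leading behavior at the endpoints were studied by Palatucci--Vincini~\cite{PV}, Solci~\cite{Solci} and Picerni~\cite{Picerni}. Stefanov and Kevrekidis~\cite{SK} constructed odd solutions of~\eqref{eq:fAC} for $1<s<2$ and showed that they overshoot the wells. We know of no earlier result on monotonicity for $s>1$, or on convexity.

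\subsection{Main results}
Throughout the paper
\[
\theta:=\frac1{2s}\in(0,1).
\]
Our first theorem covers all orders and all semiconcave potentials. We write $W''\le a$ if $W(t)-at^2/2$ is concave on $\R$.

\begin{theorem}[Sharp monotonicity]\label{thm:mono}
Let $a>0$, and let $W\ge0$ satisfy $W(\pm1)=0$ and $W''\le a$. Put
\[
\Ms_a(s):=\frac{a^{1-1/(2s)}}{s\,\sin(\pi/(2s))}.
\]

\smallskip\noindent (i) Comparison: The ratio $\Es_W/\Ms_a$ is nonincreasing on $(1/2,\infty)$ and at most $1$.

\smallskip\noindent (ii) Decrease: If $\log a\le 2s_0-\pi\cot(\pi/(2s_0))$, then $\Es_W$ is nonincreasing on $(1/2,s_0]$, and strictly decreasing as long as it is positive. This holds on $(1/2,1]$ if $a\le e^2$, and on $(1/2,\infty)$ if $a\le1$.

\smallskip\noindent (iii) Optimality: For $W(t)=\frac a2(1-|t|)^2$ one has $\Es_W=\Ms_a$ on $(1/2,1]$. Neither of the thresholds $e^2$ and $1$ can be increased.
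\end{theorem}

For $s\le1$ only the values of $W$ on $[-1,1]$ matter, and there $Q''\le2<e^2$. So Theorem~\ref{thm:mono} contains the strict decrease proved in~\cite{CGG}. For the quartic potential we can control the second derivative as well. Below, $\psi=\Gamma'/\Gamma$, $\gamma$ is Euler's constant, and
\begin{equation}\label{eq:beta}
\beta:=\log(2\pi^2)+2\gamma-3-2\frac{\zeta'(2)}{\zeta(2)}=2.2769\ldots
\end{equation}

\begin{theorem}[Analyticity and log-convexity]\label{thm:convex}
The function $\Ps(s):=(1-\theta)\Es(s)$ extends holomorphically from $(1/2,1]$ to a complex neighborhood of $[1/2,1]$, and
\begin{equation}\label{eq:logconvex}
\frac{d^2}{d\theta^2}\log\Ps\;\ge\;s^2\,\psi'\bigl(s+\tfrac12\bigr)\;>\;0\qquad(\tfrac12\le s\le1).
\end{equation}

\smallskip\noindent (i) Shape: On $(1/2,1]$ both $\Es$ and $\Ps$ are strictly decreasing and strictly log-convex functions of $s$, and
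\[
\frac{\sqrt2}3\le\Ps(s)\le\frac{\sqrt2}{3}\Bigl(\frac{3\sqrt2}{\pi}\Bigr)^{1/s-1}.
\]

\smallskip\noindent (ii) Threshold: For $\lambda>0$, the energy $\Es_{\lambda Q}$ is decreasing on $(1/2,1]$ if and only if $\lambda\le e^{\beta}\approx9.75$. For larger $\lambda$ it has exactly one critical point in $(1/2,1)$, a minimum.

\smallskip\noindent (iii) Endpoints: As $s\to1^-$, $\Es$ is a convergent power series in $1-s$, and $\kappa_1=\sqrt2\,\beta/3$. Near $s=1/2$ it has a convergent expansion
\[
\Es(s)=\frac1{\pi(s-1/2)}+\sum_{n\ge0}c_n\bigl(s-\tfrac12\bigr)^n,\qquad
c_0=\frac2\pi+\frac1{2\pi}\int_0^\infty\Bigl(|\widehat{\Phi_{1/2}'}(\xi)|^2-4\cdot\mathbf 1_{\{\xi<1\}}\Bigr)\frac{d\xi}{\xi}.
\]
\end{theorem}

It is natural to expect that $\Es$ decreases on all of $(1/2,\infty)$. This is false. For large $s$ the direction of monotonicity is decided by the curvature of the wells. We assume here that
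\begin{equation}\label{eq:H}
W''\text{ is locally Lipschitz},\quad W(\pm1)=0,\quad W''(\pm1)=a,\quad W(t)\ge c(1-|t|)^2\ \text{ for some }c>0.
\end{equation}

\begin{theorem}[The endpoint $s=\infty$]\label{thm:infty}
Let $W$ satisfy~\eqref{eq:H}. Then $0<\Es_W(\infty)<\infty$ and
\begin{equation}\label{eq:infty}
\Es_W(s)=\Es_W(\infty)\Bigl(1-\frac{\log a}{2s}+o\Bigl(\frac1s\Bigr)\Bigr)\qquad(s\to\infty).
\end{equation}
For all large $s$, the function $\Es_W$ is strictly increasing if $a>1$ and strictly decreasing if $a<1$.
\end{theorem}

In particular, if~\eqref{eq:H} holds and $W''$ is largest at the wells, then $\Es_W$ decreases on $(1/2,\infty)$ if and only if $W''(\pm1)\le1$. The quartic has $Q''(\pm1)=2$.

\begin{theorem}[The quartic potential for all orders]\label{thm:quartic}
The function $\Es$ is strictly decreasing on $(1/2,3/2]$ and strictly increasing for all large $s$. It attains its minimum over $(1/2,\infty]$ at a finite exponent $s_*\ge3/2$.
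\end{theorem}

We do not prove that $\Es$ turns only once on $(1/2,\infty)$, and the value $3/2$ is not optimal. A single turn would follow if $\log\Es$ were strictly convex in $\theta$ on all of $(0,1)$. Our proof of~\eqref{eq:logconvex} uses positivity properties that are lost for $s>1$.

\subsection{Preliminaries}
A function $u\in\Ad$ has $K_s[u]<\infty$ exactly when $u\in\Phi_1+H^s(\R)$, where $\Phi_1(x)=\tanh(x/\sqrt2)$. It is then continuous and has limits $\pm1$. By Plancherel's theorem, $K_1[u]=\frac12\int|u'|^2$, and for $s<1$ the term $K_s$ is the normalized Gagliardo energy used in~\cite{CGG}. Thus, for $s\le1$, truncation at $\pm1$ does not increase $E_s$.

We use the following published facts. For $s=1$ they are classical.

\begin{theorem}[Cabr\'e--Sire~\cite{CS}, Palatucci--Savin--Valdinoci~\cite{PSV}]\label{thm:CS}
For $s\in(0,1]$, equation~\eqref{eq:fAC} on $\R$ has exactly one classical solution $\Phi_s$ with $\Phi_s'>0$, $\Phi_s(0)=0$ and $\Phi_s(\pm\infty)=\pm1$. It is odd, and $1-\Phi_s(x)\le Cx^{-2s}$ for $x\ge1$. If $s>1/2$ and $W=Q$, it minimizes $E_s$ among functions with values in $[-1,1]$ and limits $\pm1$.
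\end{theorem}

The substitution $u\mapsto u(\lambda\,\cdot)$ multiplies $K_s$ by $\lambda^{2s-1}$ and the potential term by $\lambda^{-1}$. Therefore
\begin{equation}\label{eq:scaling}
\inf_{u\in\Ad}\Bigl\{\lambda^{-2s}K_s[u]+\int W(u)\Bigr\}=\frac{\Es_W(s)}\lambda,\qquad
\Es_{\lambda W}(s)=\lambda^{1-\theta}\Es_W(s).
\end{equation}
Let $T:=\fl$. We write $\ell$ for the symbol $\log|\xi|^{2s}$ and for the corresponding Fourier multiplier, and we set
\[
M_j[u]:=\frac1{2\pi\theta}\int_0^\infty\ell^j\,\xi^{2s}|\widehat u|^2\,d\xi\qquad(j=0,1,2).
\]
A minimizer $u$ is stationary under dilations, so $\int W(u)=(2s-1)K_s[u]$, as in~\cite{CGG}. This means that
\begin{equation}\label{eq:pohozaev}
\Es_W(s)=M_0[u],\qquad \int W(u)=(1-\theta)\Es_W(s).
\end{equation}
For a fixed profile, $\partial_\theta K_s[u]=-M_1[u]$.

\subsection{Strategy of the proof}
The symbols $|\xi|^{2s}$ and $|\xi|^{2r}$ cross at $|\xi|=1$, so the two energies cannot be compared directly. We write the semiconcave potential as an infimum of parabolas and minimize out the profile. This replaces $|\xi|^{2s}$ by $|\xi|^{2s}/(1+|\xi|^{2s})$. For $s<r$, a formula of Kato~\cite{Kato} expresses the new symbol of order $s$ as an average of dilates of the one of order $r$, and each dilate is handled by~\eqref{eq:scaling}.

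For convexity, let $L$ be the linearized operator at the layer and $g=2s\,T\Phi_s$. We prove the identity
\[
\frac{d^2}{d\theta^2}\log\Es=\Var(\ell)+\frac{\langle\ell^2g,L^{-1}g\rangle-\langle\ell g,L^{-1}\ell g\rangle}{\Es},
\]
where the variance is taken with respect to the kinetic energy density in frequency. The last term is nonnegative because, on odd functions, $L^{-1}$ preserves positivity in Fourier variables. This in turn follows from the fact that $\Phi_s'$ is a mixture of Gaussians. Perron--Frobenius arguments on the Fourier side are familiar from work on solitary waves; see Albert~\cite{Albert} and Bugiera--Lenzmann--Sok~\cite{BLS}. Continuation in $s$ by the implicit function theorem was used by Frank--Lenzmann~\cite{FL}, and the formula for the first derivative of $\Es$ is due to~\cite{CGG}.

For large $s$ the kinetic energy concentrates at $|\xi|=1$, and $\ell$ becomes a logistic random variable with mean $\log a$. This gives the sign of the derivative.

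\smallskip
\noindent\textbf{Organization of the paper.} Theorem~\ref{thm:mono} is proved in Section~\ref{sec:comparison}. Section~\ref{sec:layer} studies the layer, its linearization and its dependence on $s$. Section~\ref{sec:convex} proves Theorem~\ref{thm:convex}, and Section~\ref{sec:infty} proves Theorems~\ref{thm:infty} and~\ref{thm:quartic}.

\section{Comparison of two exponents}\label{sec:comparison}

Put $m_s(\xi):=|\xi|^{2s}/(1+|\xi|^{2s})$. For $v\in\Ad$ and $\lambda>0$, minimizing frequency by frequency gives
\begin{equation}\label{eq:quadratic}
\min_{w\in\Ad}\Bigl\{\lambda^{-2s}K_s[w]+\frac12\|w-v\|_{L^2}^2\Bigr\}=\frac1{4\pi}\int_\R m_s(\xi/\lambda)\,|\widehat v|^2\,d\xi .
\end{equation}
The minimizer has $\widehat w-\widehat v=-m_s(\xi/\lambda)\widehat v$, which lies in $L^2$. For $v=\sgn$ and $\lambda=1$ the value is a beta integral,
\begin{equation}\label{eq:model}
\frac1\pi\int_\R\frac{m_s(\xi)}{\xi^2}\,d\xi=\frac{2\theta}{\sin\pi\theta}=\Ms_1(s).
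\end{equation}

\begin{lemma}\label{lem:kato}
For $1/2<s<r<\infty$ there is a probability measure $\mu$ on $(0,\infty)$ such that
\[
m_s(\xi)=\int m_r(\xi/\lambda)\,d\mu(\lambda),\qquad \int\frac{d\mu(\lambda)}\lambda=\frac{\Ms_1(s)}{\Ms_1(r)} .
\]
\end{lemma}

\begin{proof}
Let $\sigma=s/r\in(0,1)$. The function $1/(1+t^\sigma)$ is bounded and holomorphic on $\mathbb C\setminus(-\infty,0]$ and vanishes at infinity. Cauchy's formula around the cut gives Kato's identity
\[
\frac1{1+t^\sigma}=\int_0^\infty\frac{\tau}{\tau+t}\cdot\frac{\sin\pi\sigma}{\pi}\,\frac{\tau^{\sigma-1}\,d\tau}{1+2\tau^\sigma\cos\pi\sigma+\tau^{2\sigma}}\qquad(t>0).
\]
The measure on the right is positive, and letting $t\to0$ shows that it has mass one. Substitute $t=|\xi|^{2r}$ and $\tau=\lambda^{2r}$, and subtract from $1$. This is the first identity. To get the second, integrate the first against $\xi^{-2}d\xi$ and use~\eqref{eq:model}.
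\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
\emph{Step 1: parabolas above the potential.} By~\eqref{eq:scaling} we may take $a=1$ in (i). Let $p$ be the right derivative of $W$. Concavity of $W-t^2/2$ gives
\begin{equation}\label{eq:parabola}
W(t)\le W(t_0)+p(t_0)(t-t_0)+\tfrac12(t-t_0)^2\qquad(t,t_0\in\R).
\end{equation}
Choosing $t=t_0-p(t_0)$ and using $W\ge0$, we get $p^2\le2W$. In particular $p(\pm1)=0$, so $W(t)\le\frac12(t\mp1)^2$. By~\eqref{eq:quadratic} and~\eqref{eq:model}, it follows that $\Es_W\le\Ms_1$.

Now let $u\in\Ad$ have $E_s[u]<\infty$, and put
\[
v:=u-p(u),\qquad G:=W(u)-\tfrac12p(u)^2 .
\]
Then $v\in\Ad$ and $0\le G\in L^1$. Completing the square in~\eqref{eq:parabola}, we find that
\begin{equation}\label{eq:envelope}
W(w)\le G+\tfrac12(w-v)^2\quad\text{for every }w\in\Ad,\quad\text{with equality for }w=u .
\end{equation}

\smallskip\noindent\emph{Step 2: averaging over dilations.} Let $r>s$. The equality in~\eqref{eq:envelope}, together with~\eqref{eq:quadratic} and Lemma~\ref{lem:kato}, gives
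\[
E_s[u]\ge\int G+\frac1{4\pi}\int m_s|\widehat v|^2\,d\xi
=\int\Bigl(\int G+\frac1{4\pi}\int m_r(\xi/\lambda)|\widehat v|^2\,d\xi\Bigr)d\mu(\lambda).
\]
By~\eqref{eq:quadratic} at order $r$ and the inequality in~\eqref{eq:envelope}, the expression in parentheses is at least
\[
\inf_{w\in\Ad}\Bigl\{\lambda^{-2r}K_r[w]+\int W(w)\Bigr\}=\frac{\Es_W(r)}{\lambda}.
\]
Hence $E_s[u]\ge\Es_W(r)\Ms_1(s)/\Ms_1(r)$. Taking the infimum over $u$ proves (i).

\smallskip\noindent\emph{Step 3: the thresholds.} We have $\partial_\theta\log\Ms_a=b(\theta)-\log a$, where
\begin{equation}\label{eq:b}
b(\theta):=\frac1\theta-\pi\cot\pi\theta=\sum_{n\ge1}\Bigl(\frac1{n-\theta}-\frac1{n+\theta}\Bigr).
\end{equation}
The function $b$ is strictly increasing, with $b(0^+)=0$ and $b(1/2)=2$. Under the hypothesis of (ii), $\Ms_a$ is therefore strictly decreasing on $(1/2,s_0]$, and (ii) follows from (i).

For $W=\frac a2(1-|t|)^2$, the inequality $\frac12|u'|^2+W(u)\ge\sqrt{2W(u)}\,|u'|$ gives $\Es_W(1)\ge\sqrt a=\Ms_a(1)$. By (i), $\Es_W=\Ms_a$ on $(1/2,1]$. If $a>e^2$, this function increases near $s=1$. If $a>1$, take $W=\frac a2Q$ on $[-1,1]$ and $W=\frac a2(1-|t|)^2$ outside. Then $W''\le a$ and~\eqref{eq:H} holds, so $\Es_W$ increases for large $s$ by Theorem~\ref{thm:infty}. The proof of that theorem does not use the present one.
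\end{proof}

\section{The layer and its linearization}\label{sec:layer}

In this section $W=Q$ and $s\in[1/2,1]$. Put
\[
R_s:=2(T+2)^{-1},\qquad N(t):=\tfrac12(3t-t^3),
\]
and let $r_s$ be the convolution kernel of $R_s$. For bounded functions, equation~\eqref{eq:fAC} reads $u=r_s*N(u)$.

\subsection{Gaussian mixtures}
Let $\Gm$ be the set of even functions $f$ on $\R\setminus\{0\}$ for which $t\mapsto f(\sqrt t)$ is completely monotone. By Bernstein's theorem~\cite[Ch.~1]{SSV}, these are the functions $\int_{[0,\infty)}e^{-tx^2}d\mu(t)$ with $\mu\ge0$. The class $\Gm$ is closed under products and finite pointwise limits. Convolutions and Fourier transforms of Gaussians are Gaussians, so $\Gm$ also contains convolutions and Fourier transforms of its integrable members.

For $s\le1$ the function $t\mapsto2/(2+t^s)$ is completely monotone, since $t^s$ is a Bernstein function~\cite[Ch.~3]{SSV}. It equals $1$ at zero and vanishes at infinity. Hence $r_s$ is a probability density in $\Gm$. In particular it is positive and decreasing in $|x|$.

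\begin{lemma}\label{lem:identify}
Let $u$ be odd and nondecreasing, with $u(\pm\infty)=\pm1$ and $u=r_s*N(u)$. Then $u=\Phi_s$. Moreover, $\Phi_s-\Phi_1\in H^k(\R)$ for every $k$.
\end{lemma}

\begin{proof}
The derivative of $N(u)$ is a finite positive measure, and $r_s\in L^2$. So $u'$ is positive and lies in $L^2$. Since $u'=R_s(N'(u)u')$ and $R_s$ gains at least one derivative, $u'\in H^k$ for all $k$. Both claims now follow from Theorem~\ref{thm:CS}.
\end{proof}

\begin{proposition}\label{prop:gauss}
The functions $\Phi_s'$, $1-\Phi_s^2$ and $\widehat{\Phi_s'}$ belong to $\Gm$.
\end{proposition}

\begin{proof}
\emph{Step 1: an invariant class.} Let $u$ be odd and absolutely continuous, with $u'\in\Gm$ and $\int u'=2$. Then $1-u^2\ge0$, and
\[
-\frac d{dt}\bigl(1-u(\sqrt t)^2\bigr)=u'(\sqrt t)\,\frac{u(\sqrt t)}{\sqrt t}=u'(\sqrt t)\int_0^1u'(\tau\sqrt t)\,d\tau
\]
is completely monotone. Thus $1-u^2\in\Gm$, and $N(u)'=\frac32(1-u^2)u'\in\Gm$. It follows that $r_s*N(u)$ has the three properties assumed for $u$.

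\smallskip\noindent\emph{Step 2: monotone iteration.} Set $u_0=\sgn$ and $u_{n+1}=r_s*N(u_n)$. Since $u_1'=2r_s$, Step~1 gives $u_n'\in\Gm$ for all $n\ge1$. On odd functions, $R_s$ acts on the half-line through the nonnegative kernel $r_s(x-y)-r_s(x+y)$. Also, $N$ is increasing on $[0,1]$. By induction,
\[
\Phi_s\le u_{n+1}\le u_n\le1\qquad\text{on }(0,\infty).
\]
The pointwise limit of $u_n$ satisfies the hypotheses of Lemma~\ref{lem:identify}, so it is $\Phi_s$. The $u_n$ are concave on $(0,\infty)$, hence $u_n'\to\Phi_s'$ there. Therefore $\Phi_s'\in\Gm$, and the other two claims follow.
\end{proof}

\subsection{Positivity in Fourier variables}
For a real odd $f$, let $\widetilde f$ be the restriction of $i\widehat f$ to $(0,\infty)$. It is real, and $\langle f,h\rangle=\frac1\pi\int_0^\infty\widetilde f\,\widetilde h$. Consider the cone
\[
\Cn:=\{f\in\Lodd(\R):\widetilde f\ge0\}.
\]
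We use the notation
\[
k:=\widehat{\Phi_s'},\qquad V:=3(1-\Phi_s^2),\qquad L:=T+2-V,\qquad g:=2s\,T\Phi_s,\qquad Y:=x\Phi_s' .
\]
By Proposition~\ref{prop:gauss}, $k$ is positive and decreasing on $(0,\infty)$. By Lemma~\ref{lem:identify}, it decays faster than any power.

\begin{proposition}\label{prop:positive}
The operator $L$ has a bounded inverse on $\Lodd(\R)$, and $L^{-1}\Cn\subset\Cn$. Moreover, $g\in\Cn$ and $L^{-1}g=Y$.
\end{proposition}

\begin{proof}
\emph{Step 1: the dilation mode.} By concavity, $0\le Y(x)\le2(1-\Phi_s(x/2))$ for $x>0$, so $Y\in L^2$. We have
\begin{equation}\label{eq:tildes}
\widetilde Y=-k'\ge0,\qquad \widetilde g=2s\,\xi^{2s-1}k>0 .
\end{equation}
The equation $L\Phi_s'=0$ says that $(\xi^{2s}+2)k=\widehat{V\Phi_s'}$ for $\xi>0$. Differentiating in $\xi$ gives $(\xi^{2s}+2)\widetilde Y=\widetilde{VY}+\widetilde g$. Thus $Y\in H^{2s}$ and $LY=g$.

\smallskip\noindent\emph{Step 2: the Neumann series.} Multiplication by $e^{-tx^2}$ acts on $\widetilde f$ through a positive multiple of the kernel
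\[
e^{-(\xi-\eta)^2/4t}-e^{-(\xi+\eta)^2/4t}\ge0\qquad(\xi,\eta>0).
\]
Since $V\in\Gm$, multiplication by $V$ preserves $\Cn$. So does
\[
B:=(T+2)^{-1/2}V(T+2)^{-1/2},
\]
which is compact and nonnegative on $\Lodd$. Replacing $\widetilde f$ by $|\widetilde f|$ does not decrease $\langle Bf,f\rangle$, so the eigenvalue $\|B\|$ has an eigenfunction $f\in\Cn$. By Step~1, $Z:=(T+2)^{1/2}Y$ lies in $\Cn$ and satisfies $(1-B)Z=(T+2)^{-1/2}g$. Hence
\[
(1-\|B\|)\langle f,Z\rangle=\langle f,(T+2)^{-1/2}g\rangle>0 .
\]
As $\langle f,Z\rangle\ge0$, we conclude that $\|B\|<1$. Therefore
\[
L^{-1}=(T+2)^{-1/2}\sum_{n\ge0}B^n\,(T+2)^{-1/2},
\]
and every term preserves $\Cn$.
\end{proof}

\subsection{Analytic dependence on the exponent}

\begin{proposition}\label{prop:analytic}
The map $s\mapsto\Phi_s-\Phi_1$ extends from $[1/2,1]$ to a holomorphic map from a complex neighborhood of this interval into $H^3(\R;\mathbb C)$.
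\end{proposition}

\begin{proof}
\emph{Step 1: a holomorphic branch.} Let $\Omega:=\{\operatorname{Re}s>1/4,\ |\operatorname{Im}s|<\frac12\operatorname{Re}s\}$. For $s\in\Omega$, either the modulus of $|\xi|^{2s}$ lies outside $[e^{-2},e^2]$, or its argument is at most $1$ in absolute value. Hence $|2+|\xi|^{2s}|\ge c(1+|\xi|^{2\operatorname{Re}s})$. By Cauchy's formula, $R_s$ is a holomorphic family of bounded operators on the space $X$ of odd functions in $H^3(\R;\mathbb C)$. The transform $\widehat{\Phi_1}$ is $O(1/|\xi|)$ at zero and decays exponentially, so $s\mapsto(1-R_s)\Phi_1\in X$ is holomorphic too. Since $H^3$ is an algebra,
\[
F(s,w):=w-R_s\bigl(N(\Phi_1+w)-\Phi_1\bigr)+(1-R_s)\Phi_1
\]
is holomorphic from $\Omega\times X$ to $X$. It vanishes exactly when $u=\Phi_1+w$ solves $u=R_sN(u)$.

Fix $s_0\in[1/2,1]$. At $(s_0,\Phi_{s_0}-\Phi_1)$ we have $D_wF=1-(T+2)^{-1}V$. This is a compact perturbation of the identity, because $V$ is an $H^3$ limit of test functions and $(T+2)^{-1}$ is smoothing. It is injective by Proposition~\ref{prop:positive}. The implicit function theorem gives a holomorphic branch of solutions $u_s=\Phi_1+w(s)$ near $s_0$. By local uniqueness, $u_s$ is real for real $s$.

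\smallskip\noindent\emph{Step 2: the branch consists of layers.} Let $s\in[1/2,1]$ be close to $s_0$. Then $|u_s|\le2$, so $|N(u_s)|\le1$. Since $r_s>0$, it follows that $|u_s|<1$ and $N'(u_s)>0$. The operator
\[
A_s:=N'(u_s)^{1/2}\,R_s\,N'(u_s)^{1/2}\qquad\text{on }L^2(\R)
\]
is compact and self-adjoint, has a positive kernel, and is norm continuous in $s$. It has the eigenvalue $1$, with eigenfunction $N'(u_s)^{1/2}u_s'$. At $s_0$ this eigenfunction is positive, so by the Perron--Frobenius theorem the second eigenvalue of $A_{s_0}$ is less than $1$. The same is then true for $A_s$. Thus $1$ is the largest eigenvalue of $A_s$, and $u_s'$ does not change sign. Lemma~\ref{lem:identify} gives $u_s=\Phi_s$. The local extensions agree on overlaps by the identity theorem.
\end{proof}

\section{Log-convexity and the endpoint expansions}\label{sec:convex}

We keep the notation of Section~\ref{sec:layer}. A dot denotes $d/d\theta$, and
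\[
M_j:=M_j[\Phi_s]=\frac1{2\pi\theta}\int_0^\infty\ell^j\,\xi^{2s-2}k^2\,d\xi .
\]

\begin{lemma}\label{lem:second}
For $s\in(1/2,1]$,
\[
\Es=M_0,\qquad\dot\Es=-M_1,\qquad
\ddot\Es=M_2+\langle\ell^2g,L^{-1}g\rangle-\langle\ell g,L^{-1}\ell g\rangle\ \ge\ M_2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the identities.} The first one is~\eqref{eq:pohozaev}. Proposition~\ref{prop:analytic} allows us to differentiate both $E_s[\Phi_s]$ and the equation. We have
\[
\dot T=-\theta^{-1}\ell T,\qquad \ddot T=\theta^{-2}(\ell^2+2\ell)T,\qquad L\dot\Phi_s=-\dot T\Phi_s=\ell g .
\]
Since $\Phi_s$ is a critical point, $\dot\Es=-M_1$. Differentiating once more,
\[
\ddot\Es=\theta^{-1}(M_2+2M_1)-\langle\ell g,L^{-1}\ell g\rangle .
\]
Next we use $L^{-1}g=Y$ and~\eqref{eq:tildes}, and integrate by parts. There are no boundary terms, because $2s>1$ and $k$ decays rapidly. We obtain
\[
\langle\ell^2g,L^{-1}g\rangle=\frac1{2\pi\theta}\int_0^\infty\bigl(\ell^2\xi^{2s-1}\bigr)'k^2\,d\xi=(2s-1)M_2+4sM_1=\theta^{-1}(M_2+2M_1)-M_2 .
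\]
This proves the formula for $\ddot\Es$.

\smallskip\noindent\emph{Step 2: the sign.} Suppose first that the symbol $\ell$ is replaced by one that takes finitely many values $\ell_i$, on sets $S_i$ that partition $(0,\infty)$. Define $g_i\in\Cn$ by $\widetilde g_i=\mathbf 1_{S_i}\widetilde g$. By the symmetry of $L^{-1}$ and Proposition~\ref{prop:positive},
\[
\langle\ell^2g,L^{-1}g\rangle-\langle\ell g,L^{-1}\ell g\rangle=\frac12\sum_{i,j}(\ell_i-\ell_j)^2\langle g_i,L^{-1}g_j\rangle\ge0 .
\]
Now approximate the true symbol pointwise by such functions, bounded by $|\ell|$ in absolute value. Since $g,\ell^2g\in L^2$ and $L^{-1}$ is bounded, the inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\emph{Step 1: the convexity inequality.} By~\eqref{eq:pohozaev}, $\Ps(s)=\int Q(\Phi_s)$. By Proposition~\ref{prop:analytic}, this extends holomorphically to a neighborhood of $[1/2,1]$. For $s>1/2$, Lemma~\ref{lem:second} gives
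\[
\frac{d^2}{d\theta^2}\log\Es\ge\frac{M_2}{M_0}-\frac{M_1^2}{M_0^2}=\Var(\ell),
\]
the variance of $\ell=s\log\xi^2$ under the probability measure proportional to $\xi^{2s-2}k^2\,d\xi$ on $(0,\infty)$. We have $k^2\in\Gm$ and $k(\infty)=0$. So this measure is a mixture of the probability measures proportional to $\xi^{2s-2}e^{-t\xi^2}d\xi$ with $t>0$. Under each of them, $t\xi^2$ has a Gamma law of shape $s-\frac12$, whose logarithm has variance $\psi'(s-\frac12)$. Mixing cannot lower this common variance. Hence
\[
\Var(\ell)\ge s^2\psi'\bigl(s-\tfrac12\bigr)=\frac1{(1-\theta)^2}+s^2\psi'\bigl(s+\tfrac12\bigr).
\]
The second derivative of $\log(1-\theta)$ is $-(1-\theta)^{-2}$. This proves~\eqref{eq:logconvex}, the case $s=1/2$ following by continuity.

\smallskip\noindent\emph{Step 2: the endpoint $s=1$.} Here $\Es=2\sqrt2/3$, $\Ps=\sqrt2/3$ and $k=\sqrt2\pi\xi/\sinh(\pi\xi/\sqrt2)$. Expanding in powers of $e^{-\sqrt2\pi\xi}$ gives
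\[
\int_0^\infty\frac{\xi^p\,d\xi}{\sinh^2(\pi\xi/\sqrt2)}=\frac{4\,\Gamma(p+1)\zeta(p)}{(\sqrt2\pi)^{p+1}}\qquad(p>1).
\]
The quotient $M_1/M_0$ is twice the logarithmic derivative of this expression at $p=2$. Since $\psi(3)=\frac32-\gamma$, we get from~\eqref{eq:beta}
\begin{equation}\label{eq:slope}
\frac d{d\theta}\log\Es\Big|_{\theta=1/2}=\beta,\qquad\frac d{d\theta}\log\Ps\Big|_{\theta=1/2}=\beta-2>0 .
\end{equation}
In particular $\kappa_1=-\Es'(1)=\sqrt2\,\beta/3$.

\smallskip\noindent\emph{Step 3: the endpoint $s=1/2$.} For $s>1/2$,
\[
K_s[\Phi_s]=\frac1{\pi(s-1/2)}+I(s),\qquad I(s):=\frac1{2\pi}\int_0^\infty\xi^{2s-2}\bigl(k^2-4\cdot\mathbf 1_{\{\xi<1\}}\bigr)\,d\xi .
\]
With $w=\Phi_s-\Phi_1$ and $k_1=\widehat{\Phi_1'}$, we have $k^2=k_1^2+2\xi k_1\widetilde w+\xi^2\widetilde w^2$, and $k_1^2=4+O(\xi^2)$ at zero. Since $w$ is continuous in $s$ with values in $H^3$, the function $I$ is continuous on $[1/2,1]$. From $\Ps=(2s-1)K_s[\Phi_s]$ we obtain $\Ps(1/2)=2/\pi$. Then $\Es=K_s[\Phi_s]+\Ps$ gives the residue $1/\pi$ and $c_0=2/\pi+I(1/2)$. Both expansions in (iii) converge, because $\Es=s\Ps(s)/(s-\frac12)$ and $\Ps$ is holomorphic.

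\smallskip\noindent\emph{Step 4: conclusion.} By Step~1 and~\eqref{eq:slope}, both $\log\Es$ and $\log\Ps$ are strictly convex and strictly increasing in $\theta\in[1/2,1)$. As $\theta$ is a convex decreasing function of $s$, they are strictly convex and strictly decreasing in $s$. The lower bound in (i) is $\Ps\ge\Ps(1)$. The upper bound says that $\log\Ps$, as a function of $\theta$, lies below its chord.

Finally, \eqref{eq:scaling} gives $\partial_\theta\log\Es_{\lambda Q}=\partial_\theta\log\Es-\log\lambda$. On $[1/2,1)$ this increases strictly from $\beta-\log\lambda$ to $+\infty$, which proves (ii).
\end{proof}

\section{The endpoint \texorpdfstring{$s=\infty$}{s=infinity}: expansion and strict increase}\label{sec:infty}

In this section $W$ satisfies~\eqref{eq:H}.

\subsection{Compactness of minimizers}
The next lemma is proved by the usual concentration-compactness argument, made uniform in $s$.

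\begin{lemma}\label{lem:compact}
Let $s_n\to s$ in $[1,\infty]$, and let $u_n\in\Ad$ satisfy $E_{s_n}[u_n]-\Es_W(s_n)\to0$. After translations and passage to a subsequence, $u_n$ is uniformly bounded and $u_n-u\to0$ in $L^2$, where $u$ minimizes $E_s$. Moreover $\Es_W(s_n)\to\Es_W(s)$. In particular, minimizers exist, and $\Es_W$ is continuous, finite and positive on $[1,\infty]$.
\end{lemma}

\begin{proof}
\emph{Step 1: upper semicontinuity.} There are $v\in\Ad$ with $v'$ Schwartz and $\widehat v$ supported in $[-1,1]$, so $\Es_W$ is finite. If $s<\infty$, then $E_s$ is continuous on $\Phi_1+H^s$, and functions with compactly supported $\widehat v$ are dense in this space. For such functions $K_{s_n}[v]\to K_s[v]$. If $s=\infty$ and $K_\infty[v]=0$, then $K_{s_n}[v]\to0$ by dominated convergence. In both cases $\limsup\Es_W(s_n)\le\Es_W(s)$.

\smallskip\noindent\emph{Step 2: a uniform H\"older bound.} Fix an even Schwartz function $\chi$ with $\widehat\chi=1$ on $[-1,1]$. Since $s_n\ge1$, we have $\|u_n-\chi*u_n\|_{H^1}^2\le CK_{s_n}[u_n]$. By~\eqref{eq:H}, $|u_n|-1$ is bounded in $L^2$, so $\chi*u_n$ and $\chi'*u_n$ are uniformly bounded. Hence $u_n$ is bounded in $C^{1/2}(\R)$. Consequently there is $\delta>0$ such that
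\begin{equation}\label{eq:zeros}
u_n(x_0)=0\quad\Longrightarrow\quad\int_{x_0-1}^{x_0+1}W(u_n)\ge\delta .
\end{equation}

\smallskip\noindent\emph{Step 3: the limit.} By~\eqref{eq:zeros}, the zeros of $u_n$ are covered by a bounded number of intervals of bounded length. Along a subsequence, they form a fixed number of groups of bounded diameter whose mutual distances tend to infinity. As $u_n(\pm\infty)=\pm1$, there is a group with $u_n<0$ in the gap on its left and $u_n>0$ in the gap on its right. Translate this group to the origin.

Along a further subsequence, $u_n\to u$ locally uniformly, and $xu(x)\ge0$ for large $|x|$. Fatou's lemma and~\eqref{eq:H} give $u\in\Ad$. Also $\widehat{u_n}\to\widehat u$ as distributions on $\R\setminus\{0\}$. For $s<\infty$, weak lower semicontinuity on compact subsets of $\R\setminus\{0\}$ gives $K_s[u]\le\liminf K_{s_n}[u_n]$. For $s=\infty$, we have $\widehat{u_n}\to0$ in $L^2(|\xi|>1+\varepsilon)$ for each $\varepsilon>0$, so $K_\infty[u]=0$. Therefore
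\[
\Es_W(s)\le E_s[u]\le\liminf E_{s_n}[u_n]\le\limsup\Es_W(s_n)\le\Es_W(s).
\]
Thus $u$ is a minimizer, the energies converge, and $\int W(u_n)\to\int W(u)>0$.

\smallskip\noindent\emph{Step 4: strong convergence.} By Scheff\'e's lemma, $W(u_n)\to W(u)$ in $L^1$. By~\eqref{eq:zeros}, the zeros of $u_n$ then stay in a fixed bounded interval containing the origin. Outside it, $|u_n-\sgn|^2\le W(u_n)/c$. Hence $u_n-u\to0$ in $L^2$.
\end{proof}

\subsection{The sign of the derivative}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
\emph{Step 1: the logistic limit.} We claim that, if $u_n$ minimizes $E_{s_n}$ and $s_n\to\infty$, then
\begin{equation}\label{eq:logistic}
M_1[u_n]/M_0[u_n]\longrightarrow\log a .
\end{equation}
It suffices to prove this along a subsequence as in Lemma~\ref{lem:compact}. Put $v_n:=u_n-W'(u_n)/a$, and define $v$ from the limit $u$ in the same way. By~\eqref{eq:H}, $|v_n-\sgn|\le C|u_n-\sgn|^2$. Since $u_n-u\to0$ in $L^2$, it follows that $v_n-\sgn\to v-\sgn$ in $L^1$. So $\widehat{v_n}-\widehat v\to0$ uniformly, $\widehat v$ is continuous on $(0,\infty)$, and $\xi|\widehat{v_n}(\xi)|^2\le C(\xi+\xi^{-1})$ there.

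The Euler--Lagrange equation is $(|\xi|^{2s_n}+a)\widehat{u_n}=a\widehat{v_n}$. With the substitution $\xi=e^{\theta_nz}$, where $\theta_n=1/(2s_n)$, it gives
\[
M_j[u_n]=\frac a{2\pi}\int_\R z^j\,\frac{ae^z}{(a+e^z)^2}\;e^{\theta_nz}\,|\widehat{v_n}(e^{\theta_nz})|^2\,dz .
\]
The function $ae^z/(a+e^z)^2$ is a probability density, symmetric about $\log a$, and it is $O(e^{-|z|})$. As $\theta_n\le1/2$, dominated convergence yields
\[
M_0[u_n]\to\frac a{2\pi}|\widehat v(1)|^2,\qquad M_1[u_n]\to\frac{a\log a}{2\pi}|\widehat v(1)|^2 .
\]
By~\eqref{eq:pohozaev}, the first limit is $\Es_W(\infty)>0$. This proves~\eqref{eq:logistic}.

\smallskip\noindent\emph{Step 2: monotonicity.} Let $a>1$. By~\eqref{eq:logistic} there is $s_1$ such that $M_1[u]>0$ for every minimizer $u$ of every order $s\ge s_1$. The Euler--Lagrange equation gives $|\xi|^{2s}\widehat u\in L^2$. Hence $r\mapsto E_r[u]$ is differentiable at $r=s$, with derivative $M_1[u]/(2s^2)>0$. So
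\[
\Es_W(r)\le E_r[u]<\Es_W(s)\qquad\text{for $r<s$ close to $s$.}
\]
On any interval $[s',s'']\subset[s_1,\infty)$, the continuous function $\Es_W$ can therefore attain its minimum only at $s'$. Thus $\Es_W(s')<\Es_W(s'')$. The case $a<1$ is symmetric.

\smallskip\noindent\emph{Step 3: the expansion.} Fix $\varepsilon>0$ and apply Step~2 to $\lambda W$ with $\lambda=e^{\pm\varepsilon}/a$. By~\eqref{eq:scaling}, $\lambda^{1-\theta}\Es_W(s)$ tends to $\lambda\Es_W(\infty)$ from below for the upper sign, and from above for the lower sign. Hence, for large $s$,
\[
a^{-\theta}e^{-\varepsilon\theta}<\frac{\Es_W(s)}{\Es_W(\infty)}<a^{-\theta}e^{\varepsilon\theta}.
\]
This is~\eqref{eq:infty}.
\end{proof}

\subsection{The quartic potential beyond the Laplacian}
The function $Q''$ is unbounded, and for $s>1$ truncation is not available. To apply Theorem~\ref{thm:mono} we need a bound on the overshoot of minimizers. As before, $r_s$ is the kernel of $2(\fl+2)^{-1}$.

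\begin{lemma}\label{lem:L1}
For $1\le s\le3/2$ we have $\|r_s\|_{L^1}\le7/6$.
\end{lemma}

\begin{proof}
The $L^1$ norm is unchanged if the symbol is dilated, so we may use the symbol $h=1/(1+|\xi|^{2s})$ and its kernel $\rho$. For every $c>0$, Cauchy--Schwarz gives $\|\rho\|_{L^1}^2\le\frac\pi c\int(c^2+x^2)\rho^2$. Optimizing in $c$ yields the Carlson--Beurling inequality $\|\rho\|_{L^1}^2\le\|h\|_{L^2}\|h'\|_{L^2}$. Two beta integrals give
\[
\|h\|_{L^2}^2=\frac{2\pi\theta(1-\theta)}{\sin\pi\theta},\qquad\|h'\|_{L^2}^2=\frac{\pi(1-\theta^2)}{3\sin\pi\theta},
\]
and therefore
\[
\|r_s\|_{L^1}^4\le\frac{2(1+\theta)}{3\theta}\Bigl(\frac{\pi\theta(1-\theta)}{\sin\pi\theta}\Bigr)^2 .
\]
By~\eqref{eq:b}, the expression in parentheses has logarithmic derivative
\[
\sum_{n\ge1}\Bigl(\frac1{n+1-\theta}-\frac1{n+\theta}\Bigr)\le0\qquad(\theta\le\tfrac12).
\]
So on $[1/3,1/2]$ the bound is largest at $\theta=1/3$. There it equals $128\pi^2/729<1.76<(7/6)^4$.
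\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
Let $W$ agree with $Q$ on $[-\frac76,\frac76]$, and continue it outside by the second-order Taylor polynomials of $Q$ at $\pm\frac76$. Then $W$ satisfies~\eqref{eq:H}, and
\[
W\le Q,\qquad W''\le Q''(\tfrac76)=\tfrac{37}{12}.
\]
We claim that $\Es_W=\Es$ on $(1/2,3/2]$. For $s\le1$ this follows by truncation. For $1\le s\le3/2$, let $u$ be a minimizer for $W$, given by Lemma~\ref{lem:compact}. It is bounded and satisfies $u=r_s*N_W(u)$, where $N_W(t):=t-W'(t)/2$. The odd function $N_W$ takes values in $[0,1]$ on $[0,\frac76]$ and has slope $-\frac{13}{24}$ beyond. Hence $|N_W(t)|\le\max\{1,\frac{13}{24}|t|\}$. By Lemma~\ref{lem:L1},
\[
\|u\|_{L^\infty}\le\tfrac76\max\bigl\{1,\tfrac{13}{24}\|u\|_{L^\infty}\bigr\},
\]
which forces $\|u\|_{L^\infty}\le\frac76$. So $W(u)=Q(u)$ and $\Es(s)\le\Es_W(s)$. The reverse inequality holds because $W\le Q$, and the claim follows.

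Since
\[
\log\tfrac{37}{12}<1.13<1.18<3-\frac\pi{\sqrt3},
\]
Theorem~\ref{thm:mono}(ii) applies with $s_0=3/2$. As $\Es>0$, it shows that $\Es$ is strictly decreasing on $(1/2,3/2]$. Theorem~\ref{thm:infty}, applied to $Q$ with $a=2$, shows that $\Es$ is strictly increasing for large $s$. By Lemma~\ref{lem:compact}, $\Es$ is continuous on $[1,\infty]$, so it attains its minimum at a finite $s_*\ge3/2$.
\end{proof}

\end{document}
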